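\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title{Polynomial null-cobordisms of PL manifolds\\ beyond bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of simplices needed to fill a null-cobordant oriented combinatorial manifold with $n$ facets. Under bounded geometry, Manin and Weinberger obtained an almost linear bound. Without it they report only that a computable bound exists. We prove a polynomial bound in every dimension, assuming only that the links of simplices of codimension four have bounded size. The larger links are otherwise arbitrary. For unrestricted triangulations we show that the cost is polynomial in the cost of filling $3$-spheres by $4$-balls of bounded geometry, which we do not estimate. The main tool is a form of surgery that kills homology classes with exponentially large coefficients at polynomial cost.
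\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cobordism theory tells us which manifolds bound, but says little about the size of what they bound. Gromov suggested that a filling need be only linearly more complicated than its boundary \cite{Gr96,Gr99}. For smooth manifolds of bounded geometry and volume $v$, Chambers, Dotterrer, Manin and Weinberger found fillings of volume $O(v^{1+\epsilon})$ \cite{CDMW}.

In the piecewise linear category one counts simplices. Costantino and Thurston proved a quadratic bound for $3$-manifolds \cite{CT}. The work closest to ours is that of Manin and Weinberger \cite{MW}. They obtain $O(n^{1+\epsilon})$ in all dimensions when each vertex lies in boundedly many simplices. They leave arbitrary triangulations open, observing that a computable bound exists and mentioning a program that might give a tower of exponentials. Linear bounds without bounded geometry are known for a different problem, that of bordisms over enlarged fundamental groups; see \cite{LW,Lim} and the references there.

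The difficulty lies in the links. A link is a sphere, but in high dimensions no computable function bounds the complexity of a homeomorphism with the standard sphere. So there are no usable charts, and no general position. The route indicated in \cite[Sec.~2.1]{MW} replaces the cone on each $k$-dimensional link by a disc of bounded geometry. If this costs $F_k$, one pays $F_{d-1}\circ\dots\circ F_3$ in dimension $d$, and no upper bound is given there for any $F_k$ with $k\geq3$. We show that the functions $F_k$ with $k\geq4$ are not needed.

\medskip\noindent\textbf{The strategy.} We keep the complicated links and use a cone as the last piece of the filling. This takes three steps.
\begin{itemize}
\item \emph{Reduction to framed manifolds.} We push the classifying map down the skeleta of a model of $BSPL$. This is the geometric form of the Atiyah--Hirzebruch spectral sequence \cite{BRS}, used quantitatively by Cha \cite{Cha}. Exponential multiplicities appear, and we remove them with the dilations of Eilenberg--MacLane spaces.
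\item \emph{Surgery along fibres.} Fibres of simplicial maps have product neighbourhoods, whatever the links are. We use them in place of embedded spheres and fill them by induction on the dimension.
\item \emph{Binary expansion.} A homology class may have only exponentially large representatives. We replace it by a chain of small classes, one for each binary digit. The scheme of Kervaire and Milnor \cite{KM} then leads to a sphere in a bounded number of rounds.
\end{itemize}

\noindent\textbf{The results.} Let $M$ be a null-cobordant closed oriented combinatorial $d$-manifold with $n$ facets.
\begin{itemize}
\item If each simplex of codimension four lies in at most $L$ facets, the given triangulation extends to a filling with at most $n^{C(d,L)}$ facets (Theorem~\ref{thm:main}).
\item With no hypothesis on the links, $F_3(Cn)^C$ facets suffice (Corollary~\ref{cor:all}).
\end{itemize}
We therefore fall short of a polynomial bound for all triangulations. What is missing is a polynomial bound for $F_3$, a question about the $3$-sphere alone.

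Section~\ref{sec:prelim} fixes the language and Section~\ref{sec:tubes} constructs the submanifolds on which we do surgery. Framed manifolds are filled in Section~\ref{sec:framed} and oriented ones in Section~\ref{sec:main}. Appendix~\ref{app:low} treats dimensions at most four.

\section{Small manifolds and framings}\label{sec:prelim}

Manifolds are compact, oriented and PL. The dimensions and the constant $L$ are fixed, and $n\geq2$ is a parameter. A quantity is \emph{bounded}, \emph{polynomial} or \emph{exponential} if its absolute value is at most $C$, $n^C$ or $2^{n^C}$, respectively. The constants in the conclusion of a statement depend on those in its hypotheses. Each statement will be used a bounded number of times in succession, although each time on polynomially many objects at once.

\subsection{Sizes}

\begin{definition}
A triangulated manifold is \emph{small} if it has polynomially many simplices and each simplex of codimension at most four lies in boundedly many simplices. An integer cochain is \emph{short} if its values are polynomial. A cohomology class is short, or exponential, if it has a cocycle of that size. The same words apply to homology classes of closed manifolds through Poincar\'e duality. The \emph{mass} of a chain is its $\ell^1$-norm.
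\end{definition}

\begin{example}
Up to dimension four, small manifolds have \emph{bounded geometry}, that is, bounded vertex degrees. The cone on a small sphere of dimension at least four is small. In any small manifold $V$, the complement $V^\circ$ of a regular neighbourhood of the codimension-five skeleton has bounded geometry, and it has the same $\pi_1$ and $H_2$ as $V$.
\end{example}

Simplices are regular with unit edges. \emph{Lipschitz} always means with polynomial Lipschitz constant. We use the following standard facts.

\smallskip\noindent\emph{Subdivision.} We use two kinds of subdivision. One is the $2^k$-fold edgewise subdivision with $2^k$ polynomial. The other cuts each simplex into boundedly many pieces. Both preserve smallness. Both are the top of a small triangulation of $V\times I$, obtained by stacking bounded subdivisions, so we pass to them silently. Lipschitz maps and homotopies have simplicial approximations on edgewise subdivisions. Hence they induce operators that take short cochains to short cochains.

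\smallskip\noindent\emph{Fibres.} Let $g$ be a simplicial map from a small closed $V$ to a $q$-dimensional complex, and let $D$ be a simplex in the interior of a $q$-simplex. Then $g^{-1}(D)\cong Z\times D$ as cell complexes, where the fibre $Z$ is a small closed manifold. We call such a product with small core $Z$ a \emph{tube}. If $Z=\partial P$ with $P$ small, attaching the \emph{handle} $P\times D$ to $V\times I$ gives a small cobordism with small ends.

\smallskip\noindent\emph{Linear algebra.} Integer matrices of polynomial size with exponential entries have Smith forms with exponential transformation matrices \cite{KB}. So all the generators, bases, lifts and solutions of linear systems chosen below can be taken exponential.

\smallskip\noindent\emph{Rounding} (compare \cite{CDMW}). If an integer cochain $c$ equals $c'+\delta b$ with $c',b$ real, then $c-\delta\lfloor b\rfloor$ differs boundedly from $c'$. In particular, torsion classes are short.

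\subsection{Framings}

A \emph{framing} is a stable PL trivialization of the tangent bundle. We never bound the complexity of a framing itself. A framing $\phi$ over a subset $A$ of a manifold $X$ defines relative Hirzebruch classes $L_k(X,\phi)\in H^{4k}(X,A;\Q)$. The \emph{defect} of a closed framed $(4k-1)$-manifold $Z$ is
\[
\df Z=\langle L_k(Q,\phi),[Q]\rangle-\sign Q ,
\]
where $Q$ is any oriented filling. If $Q$ is framed, then $\df Z=-\sign Q$.

Fix $\gamma_k\in\pi_{4k-1}SO(4k-1)$ whose stable image has infinite order and lies in the kernel of the $J$-homomorphism. The sphere framed by $\gamma_k$ is framed null-bordant and has defect $\kappa_k\neq0$.

\begin{definition}
A \emph{regauging} of $X$ in degree $4k-1$ multiplies all framings over subsets of $X$ by $\gamma_k\circ y$, for some map $y\colon X\to S^{4k-1}$.
\end{definition}

A regauging is fibre homotopically trivial, so it preserves bordism classes and Kervaire quadratic forms. It is defined over all of $X$, so it preserves the classes $L_i(X,\phi)$. It adds $\kappa_k\deg(y|_Z)$ to defects in dimension $4k-1$ and leaves the other defects unchanged. Since the higher homotopy groups of $S^{4k-1}$ are finite, a bounded multiple of any class in $H^{4k-1}(X;\Z)$ is induced by such a $y$.

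\section{Tubes}\label{sec:tubes}

We rely on Manin's theorem \cite{Ma}: a null-homotopic $\ell$-Lipschitz map between fixed finite complexes, with simply connected target, has an $O((\ell+1)^2)$-Lipschitz null-homotopy.

\begin{lemma}\label{lem:maps}
Let $V$ be a closed connected $d$-manifold with polynomially many simplices, and let $q\geq3$ and $d\leq2q$. Suppose that $g_0\colon V\to S^q$ induces the class of a short cocycle $c$. Then there is a Lipschitz map $g\colon V\to S^q$ that is constant on the $(q-1)$-skeleton, has degree $c(\sigma)$ on each $q$-simplex $\sigma$, and is homotopic to $g_0$ on the $(2q-2)$-skeleton.
\end{lemma}

\begin{proof}
Define $g$ on the $q$-skeleton as required, and deform $g_0$ to agree with it. If the maps agree on the boundary of an $i$-simplex, Manin's theorem gives a Lipschitz extension of $g$. For $q<i\leq2q-2$ the group $\pi_i(S^q)$ is finite, so at bounded extra cost the extension is homotopic to $g_0$ relative to the boundary. For $i=2q-1$ we keep any Lipschitz extension.

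If $d=2q$, the obstructions on the facets lie in $\pi_{2q-1}(S^q)$. They have polynomial Hopf invariants, and their sum is zero because $g_0$ exists. Cancel them along a spanning tree of the dual graph. This changes $g$ on $(d-1)$-simplices by elements of polynomial word length. Then extend.
\end{proof}

\begin{lemma}\label{lem:L}
Let $X$ have polynomially many simplices. Then $L_k(X)$ is exponential. If $X$ is closed and $x$ is a short class, then $\langle L_k(X)\cup x,[X]\rangle$ is polynomial.
\end{lemma}

\begin{proof}
We start with the second claim. Multiply $X$ by a sphere and $x$ by its fundamental class, so that $q=\deg x$ satisfies $\dim X\leq2q-2$. A bounded multiple of $x$ is then induced by a map to $S^q$. By Lemma~\ref{lem:maps} this map can be taken simplicial on a polynomial subdivision. By Thom's formula \cite{Th}, the same multiple of the pairing is the signature of a fibre, which is polynomial.

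Now replace $n$ by an exponential number and apply this to exponential generators of the cohomology. It follows by duality that $L_k(X)$ is exponential. If $X$ has boundary, use its double.
\end{proof}

A framed $(j-1)$-connected closed $2j$-manifold carries a quadratic form $(\lambda,\mu)$ on $H_j$. Classes are \emph{isotropic} if $\lambda$ and $\mu$ vanish on their span. The kernel of the map to a framed $(j-1)$-connected cobordism is isotropic \cite{KM,Wall}.

\begin{lemma}\label{lem:tubes}
Let $V$ be small, closed, framed and $(j-1)$-connected, with $d=\dim V\geq5$ and $2\leq j\leq d/2$. Let $c_i$ be polynomially many short cocycles of degree $q=d-j$, with isotropic duals if $2j=d$. Then there are disjoint tubes $Z_i\times D$ dual to the $c_i$, with each $Z_i$ nonempty and framed null-bordant. If $2j<d$, the Thom cocycle of the $i$-th tube differs from $c_i$ by the coboundary of a short cochain.
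\end{lemma}

\begin{proof}
By ordinary surgery theory, the dual of $c_i$ is an embedded sphere with a normal framing on which framed surgery is possible. Apply Lemma~\ref{lem:maps} to its collapse map. We obtain maps $g_i\colon V\to S^q$, simplicial on a common subdivision.

Choose regular values $y_i$ at random. Suppose first that $2q>d$. The image of each $(g_i,g_{i'})$ lies in a fixed lower-dimensional polyhedron in $S^q\times S^q$. With positive probability all pairs $(y_i,y_{i'})$ are at distance at least $n^{-C}$ from it. Compose $g_i$ with a Lipschitz collapse onto a sufficiently small disc about $y_i$. The maps now have disjoint supports.

If $2q=d$, the same argument leaves only transverse double points, inside facets and at distance at least $n^{-C}$ from each other and from the other faces. For each pair $i\neq i'$ they have total sign zero. Join opposite ones by disjoint generic polygonal arcs. These avoid the codimension-two skeleton and, except at their ends, all the fibres, again with polynomial separation. Each arc has a ball neighbourhood that is Lipschitz equivalent to a standard ball. After the supports are shrunk, only $g_i$ and $g_{i'}$ are nonconstant on this ball. On its boundary they define a map to $S^q\vee S^q$. Its class is the total sign times a Whitehead product, hence zero. Replace $(g_i,g_{i'})$ on the ball by a Lipschitz extension into the wedge. Again the supports are disjoint.

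Each $g_i$ is homotopic to the original collapse map on the $(d-2)$-skeleton. As $V$ is simply connected, the two differ by an element of $\pi_d(S^q)$. The stable image of this group is finite. So a bounded correction in a separate ball makes the fibre framed null-bordant. Finally, approximate the resulting map to $\bigvee S^q$ simplicially and take fibres, adding a trivial sphere if a fibre is empty. For $2j<d$ the maps on the $q$-skeleton were changed only by Lipschitz homotopies, which gives the last claim.
\end{proof}

In dimensions one and two we need actual spheres.

\begin{lemma}\label{lem:low}
Let $V$ be small and framed, of dimension $d\geq4$, and let $j\in\{1,2\}$ with $2j<d$. Polynomially many Lipschitz maps from $S^j$ to a codimension-zero submanifold of bounded geometry are homotopic to the cores of disjoint tubes. Framed surgery on these tubes can be done with small handles.
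\end{lemma}

\begin{proof}
There are finitely many types of vertex stars, and they can be coloured with boundedly many colours so that stars of one colour are disjoint. Take simplicial approximations. Put them in general position one colour at a time, using rational perturbations with polynomial denominators. We get disjoint embeddings with polynomially many linear pieces, boundedly many of which meet any ball of radius $n^{-C}$. A fine edgewise subdivision followed by a bounded one makes the spheres subcomplexes.

Their normal block bundles are trivial, and the blocks belong to a finite list. The groups $\pi_i\widetilde{PL}_q$ are finite for $i\leq2$ and $q\geq3$ \cite{RS}. So, block by block, any trivialization can be deformed to one assembled from a finite list. Take one for which the framing extends over the handle. For the core of the handle, use the fact that a circle or $2$-sphere of bounded geometry bounds a ball of bounded geometry and linear size \cite[\S$5\frac57$]{Gr96}, \cite[Sec.~2.1]{MW}.
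\end{proof}

\begin{lemma}[Doubling]\label{lem:double}
Let $U=S^j\times D^q\subset V$ be a tube with a fixed triangulation, where $j,q\geq2$, and let $N$ be polynomial. There is a small triangulation of $V\times I$, a product away from $U$, whose top contains disjoint tubes $Y_0,\dots,Y_N$ inside $U$. The tube $Y_s$ is isotopic to a framed connected sum of $2^s$ parallel copies of the core. The new part has bounded geometry.
\end{lemma}

\begin{proof}
Fix disjoint embeddings $\alpha,\beta\colon U\to\operatorname{int}U$, where $\alpha$ is a parallel copy and $\beta$ is the connected sum of two parallel copies. Attach a copy of $U\times I$ along $U$. Attach a second copy along $\beta(U)$ in the top of the first, and continue. Each copy is a collar, so the manifold remains $V\times I$. One fixed triangulation serves for all copies. Let $Y_s$ be $\alpha(U)$ in the top of copy number $s$.
\end{proof}

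\section{Filling framed manifolds}\label{sec:framed}

Our only control on a framing comes from a manifold that surrounds it.

\begin{definition}
A \emph{support} for closed framed $d$-manifolds $V_i$ is a manifold $X$ of fixed dimension, with polynomially many simplices, together with disjoint product subcomplexes $V_i\times D\subset\partial X$ of codimension zero. We require that the classes $L_k(X,\phi)$ defined by the given framings be exponential.
\end{definition}

\begin{proposition}\label{prop:framed}
Let $V_i$ be small closed framed $d$-manifolds with a support $X$. Suppose that each bounds a framed manifold of polynomial signature. Then, after regaugings of $X$ in degrees at most $d/2$, each bounds a small framed manifold.
\end{proposition}

The case $d\leq4$ is in Appendix~\ref{app:low}. For the rest of this section $d\geq5$. We assume Proposition~\ref{prop:framed} and Theorem~\ref{thm:main} in lower dimensions.

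Whenever we construct a framed cobordism $W$ on $V_i$, we attach $W\times D$ to $X$. By excision, the result is a support for the new end and for the cores of any tubes in it. Regaugings of the new support restrict to $X$. All the $V_i$ are treated simultaneously, so we write just $V$, and all statements are understood up to regauging.

\begin{definition}
Let $V$ be simply connected. A \emph{trace} for $a_1,\dots,a_r\in H_j(V)$ is a small framed cobordism $(W;V,V')$ with $W$ and $V'$ simply connected and $V'$ small, such that $H_*(W,V)$ is free on $r$ generators of degree $j+1$ with boundaries $a_i$.
\end{definition}

By duality, $H_*(W,V')$ is then concentrated in degree $d-j$. So a trace has the same homological effect as surgery on the $a_i$. The number $r$ is always polynomial.

\subsection{Below the middle dimension}

\begin{proposition}\label{prop:trace}
If $V$ is $(j-1)$-connected and $2\leq j<d/2$, then any exponential classes $a_i\in H_j(V)$ have a trace.
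\end{proposition}

\begin{proof}[Proof for $j=2$]
Fix a spanning tree of $V^\circ$. Use Lemma~\ref{lem:low} to do surgery on the loops defined by all the other edges. The resulting cobordism $(W_1;V,V_1)$ is homotopy equivalent to $V\vee\bigvee S^2$. Each triangle of $V^\circ$, together with the new cores, forms a Lipschitz sphere, and these spheres generate $H_2(W_1)=H_2(V_1)$. Since $d+1>4$, we can push them off the cores into the part of $V_1$ with bounded geometry.

Make them tubes by Lemma~\ref{lem:low}. Standardize their triangulations by collars, using punctured $3$-balls of bounded geometry, and apply Lemma~\ref{lem:double}. Every exponential class is now a sum of polynomially many Lipschitz spheres, and hence is a Lipschitz sphere. Do surgery on spheres representing the $a_i$ and lifts of a basis of $H_2(W_1,V)$.
\end{proof}

The induction on $j$ needs three lemmas. In each, $V$ is $(j-1)$-connected, $d\geq6$ and $j\leq d/2$. We assume Proposition~\ref{prop:trace} in degrees at most $\max(2,j-1)$.

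\begin{lemma}\label{lem:handles}
Let $j\geq2$ and let $Z_i\times D$ be disjoint tubes with nonempty $j$-dimensional cores. Suppose that each $Z_i$ bounds a framed manifold of polynomial signature. If $2j=d$, suppose also that the $[Z_i]$ are a basis of a direct summand. Then the $[Z_i]$ have a trace $(W;V,V')$.

If $2j+2\leq d$, more holds. Let $c_i$ be the Thom cocycles. To each pair $(u,\nu)$ with $\delta u=\sum\nu_ic_i$ one can assign additively a class $\Theta(u,\nu)\in H_{j+1}(V')$ such that:
\begin{enumerate}
\item $\Theta(u,\nu)$ is short if $u$ is short and $\nu$ is polynomial;
\item its image in $H_{j+1}(W,V)$ is $\nu$, and $\Theta(u,0)$ is homologous in $W$ to the dual of $u$;
\item its intersection number with the $i$-th meridian is $\nu_i$. The meridians are short classes in $V'$ and vanish in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:framed} in dimension $j$ gives small framed fillings $P_i$. Make them connected. If $j\geq3$, make them simply connected by Lemma~\ref{lem:low}. Attach the handles $P_i\times D$, obtaining $(W_1;V,V_1)$. Then
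\[
H_l(W_1,V)=\bigoplus_i H^{j+1-l}(P_i),\qquad H_l(W_1,V_1)=\bigoplus_i H_{l-d+j}(P_i).
\]
Put $t=\max(2,j-1)$. The first group is $\Z^r$ for $l=j+1$, zero for $t<l\leq j$, and free for $l=t$. The inclusion $V_1\subset W_1$ is an isomorphism on $\pi_1$ and on homology up to degree $t$. When $2j=d$ this uses the summand hypothesis, which makes the meridians null-homologous.

We remove the unwanted homology. First kill $\pi_1$ by Lemma~\ref{lem:low}. Then, for $l=2,\dots,t$, add a trace for lifts of generators of the homology relative to $V$ in degree $l$. Such lifts exist because $V$ is $(j-1)$-connected. Each step extends the next relative group by a free group and leaves the higher ones unchanged. So the group in degree $t$ is still free, and there we use a basis. Only the group in degree $j+1$ survives.

Now let $2j+2\leq d$, so that $\deg u=d-j-1>j$. On $Z_i\times D$ write $c_i=\delta\eta$, with $\eta$ pulled back from $D$. Then $u-\nu_i\eta$ is a cocycle of degree greater than $\dim Z_i$. The deformation onto $Z_i$ gives it a primitive, linear in $(u,\nu)$ and short when they are. Subtract the coboundary of this primitive from $u$. Now $u=\nu_i\eta$ on the tube, and this formula extends $u$ over the handle. Its restriction to $V_1$ is a cocycle.

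All later modifications take place in tubes with cores of dimension at most $j$. Before each of them, make the cocycle vanish on those tubes in the same way and extend it by zero. Let $\Theta(u,\nu)$ be the dual of the final cocycle. This gives (1). The coboundary of the extended cochain is $\sum\nu_i$ times the Thom cocycle of the $i$-th core, which gives (2) and the intersection numbers. The meridian $\mathrm{pt}\times\partial D$ bounds a cocore. It is dual to the pullback of a top-degree cocycle of $(P_i,Z_i)$. That cocycle has degree $j+1$, so it stays short as well.
\end{proof}

\begin{lemma}\label{lem:short}
Let $j\geq3$. Short classes $a_i\in H_j(V)$ have a trace, provided that for $2j=d$ they are an isotropic basis of a direct summand.
\end{lemma}

\begin{proof}
Take the tubes of Lemma~\ref{lem:tubes}. Unless $j=4k-1$, Lemma~\ref{lem:handles} applies at once. If $j=4k-1$, we must first make the defects polynomial.

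Theorem~\ref{thm:main} in dimension $j$ gives small connected oriented fillings $Q_i$ of the $Z_i$. Attach the corresponding handles to the support $X$, obtaining $X'$. Let $[Q_i]^*$ be the basis of $H^{4k}(X',X)$. In $H^{4k}(X';\Q)$ we have
\begin{equation}\label{eq:L}
L_k(X')=L_k(X,\phi)+\sum_i(\df Z_i+\sign Q_i)\,[Q_i]^*.
\end{equation}
The left side is exponential by Lemma~\ref{lem:L}, and so is $L_k(X,\phi)$. By the exact sequence of $(X',X)$, the vector $(\df Z_i)$ is an exponential vector plus $(\langle y,[Z_i]\rangle)$ for some $y\in H^{4k-1}(X;\Q)$. Round $y$ to a class available for regauging, and regauge. The defects become exponential.

For each $i$, take a trivial sphere inside a facet, away from the other tubes, and twist its normal framing by $\pm\gamma_k$. This is possible because $d-j\geq j$. Lemma~\ref{lem:double} gives null-homologous, framed null-bordant spheres of defects $\pm2^s\kappa_k$. Add suitable ones to $Z_i$ as extra components. Then $|\df Z_i|\leq|\kappa_k|$, and Lemma~\ref{lem:handles} applies.
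\end{proof}

\begin{lemma}[Binary expansion]\label{lem:binary}
Let $j\geq3$ and let $a_i\in H_j(V)$ be exponential. There is a polynomial $N$ and a trace $(W;V,V_1)$ for zero classes of degree $j-1$, with relative generators $e_{is}$, $1\leq s\leq N$, that has the following property. There are short classes $x_{is}\in H_j(V_1)$, $0\leq s\leq N$, such that
\begin{equation}\label{eq:tel}
x_{is}\mapsto e_{is}-2e_{i,s+1}\in H_j(W,V),\qquad \sum_s2^sx_{is}=a_i\ \text{ in }H_j(W).
\end{equation}
Here $e_{i0}=e_{i,N+1}=0$.
\end{lemma}

\begin{proof}
We suppress $i$. Let $b_0$ be an exponential cocycle dual to $a$, and let $b_s$ be $2^{-s}b_0$ rounded towards zero. Choose $N$ with $b_{N+1}=0$. The cocycles $c_s=\delta b_s$ and the cochains $u_s=b_s-2b_{s+1}$ are bounded, and
\[
\delta u_s=c_s-2c_{s+1},\qquad \sum_s2^su_s=b_0 .
\]
Lemma~\ref{lem:tubes} gives tubes with $(j-1)$-dimensional cores $Z_s$ for $c_1,\dots,c_N$. After changing $b_1,\dots,b_N$ by short cochains, we may assume that the $c_s$ are their Thom cocycles.

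Suppose that $j=4k$. We claim that the defects are already polynomial. Attach handles with small connected oriented cores $Q_s$. The construction of $\Theta$ does not use framings. So it gives a short class on the new end whose image in relative homology is $[Q_s]-2[Q_{s+1}]$. As in \eqref{eq:L}, the class $L_k$ of this cobordism is $\sum(\df Z_s+\sign Q_s)[Q_s]^*$. By Lemma~\ref{lem:L},
\[
|\df Z_s-2\df Z_{s+1}|\leq n^C,\qquad \df Z_0:=0 .
\]
Induction on $s$ gives $|\df Z_s|\leq n^C$, as claimed. We discard the $Q_s$.

In all cases Lemma~\ref{lem:handles} now applies in degree $j-1$. Put $x_s=\Theta(u_s,e_s-2e_{s+1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace} for $j\geq3$]
Apply Lemma~\ref{lem:binary}. The end $V_1$ is $(j-1)$-connected, so Lemma~\ref{lem:short} gives a trace for the $x_{is}$, with relative generators $f_{is}$. The map $f_{is}\mapsto e_{is}-2e_{i,s+1}$ is onto, and its kernel is free on the elements $\sum_s2^sf_{is}$. By \eqref{eq:tel}, the composite cobordism is a trace for the $a_i$.
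\end{proof}

\subsection{The middle dimension}

\begin{lemma}\label{lem:even}
Let $d=2m\geq6$. If $V$ is $(m-1)$-connected and framed null-bordant, there is a small framed cobordism from $V$ to a small sphere.
\end{lemma}

\begin{proof}
The form on $H_m(V)$ is hyperbolic. It has a Lagrangian with an exponential basis $a_1,\dots,a_r$. For even $m$ this follows from Vaaler's theorem \cite{Va}: a rational quadratic form of rank $k$ and height $H$ has a maximal isotropic subspace of height at most $(2^{O(k)}H)^{k/2}$. For odd $m$, symplectic Gram--Schmidt elimination gives a rational Lagrangian of exponential height, since its coefficients are ratios of Pfaffians. Saturate it and complete to a symplectic basis by linear algebra. As the Arf invariant is zero, bounded changes within pairs of hyperbolic planes then make $\mu$ vanish on it.

Apply Lemma~\ref{lem:binary}. The classes $x_{is}$ span a direct summand of half rank in $H_m(V_1)$, and this remains true if we add meridians to them. We shall make them isotropic by adding polynomial multiples of meridians. Lemma~\ref{lem:short} then gives a trace whose end is a simply connected homology sphere, hence a PL sphere.

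Let $\varepsilon=(-1)^m$. Represent the quadratic form on the $x_{is}$ by an integer matrix $\psi$, so that $\lambda=\psi+\varepsilon\psi^T$. This matrix matters only modulo matrices $\chi-\varepsilon\chi^T$. We can take its entries polynomial, since cup products of short cocycles are polynomial. Write the $(i,i')$ block as a polynomial in $\mathsf x,\mathsf y$, whose coefficient of $\mathsf x^s\mathsf y^{s'}$ is the entry for $(x_{is},x_{i's'})$.

The meridians are isotropic. By Lemma~\ref{lem:handles}(3), intersection with the meridian of index $s$ is the polynomial $\mathsf y^s-2\mathsf y^{s-1}$. So by adding meridians we can change $\psi$ by any multiple of $\mathsf y-2$ that has degree at most $N$ in each variable.

We may enlarge $N$ polynomially without changing $\psi$. To do so, add standard summands $S^m\times S^m$ by trivial surgeries. Let $e_{is}$, $s>N$, be the factors dual to the new meridians. Subtract $2e_{i,N+1}$ from $x_{iN}$, and put $x_{is}=e_{is}-2e_{i,s+1}$ for the new indices.

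By \eqref{eq:tel} the classes $\sum_s2^sx_{is}$ are isotropic. Hence $\psi(2,2)=\chi_0-\varepsilon\chi_0^T$ with $\chi_0$ exponential. Binary expansion gives a matrix of polynomials $\chi$ with coefficients $0,\pm1$ and $\chi(2,2)=\chi_0$. Thus $G=\psi-\chi+\varepsilon\chi^T$ vanishes at $(2,2)$. Write
\[
G(\mathsf x,\mathsf y)=(\mathsf x-\mathsf y)A+G(\mathsf x,\mathsf x),\qquad G(\mathsf x,\mathsf x)=\sum_lG_l\mathsf x^l=(\mathsf x-2)B .
\]
The coefficients of $A$ are polynomial. So are those of $B$, because $B_k=-\sum_{l\leq k}2^{l-k-1}G_l$. Now $G=(\mathsf x-2)(A+B)-(\mathsf y-2)A$. The first term is equivalent to $\varepsilon$ times its transpose, which is a multiple of $\mathsf y-2$. So polynomial multiples of meridians cancel $G$.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $d=2m+1\geq5$. If $V$ is $(m-1)$-connected, there is a small framed cobordism from $V$ to a small sphere.
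\end{lemma}

\begin{proof}
A trace for a basis of a maximal free summand of $H_m$ reduces us to finite $T=H_m(V)$. Choose a surjection $\pi\colon\Z^r\to T$ with $r$ even, and take a trace $(W;V,V')$ for these generators. For $m\geq3$ use Lemma~\ref{lem:short}, since torsion classes are short. Then $H_{m+1}(W)=\ker\pi$, and the intersection form extends to a rational matrix $\Lambda$ on $\Z^r$. It has exponential entries and is $\varepsilon$-symmetric, where now $\varepsilon=(-1)^{m+1}$. Moreover
\begin{equation}\label{eq:coker}
H_m(V')=\Z^r/\Lambda(\ker\pi).
\end{equation}

The form is given by the linking numbers of the attaching cores. Let $N$ be an exponential integer matrix. Apply Lemma~\ref{lem:double} to meridians, and add $N_{ii'}$ times the meridian of the $i'$-th core to the $i$-th core. For $m\geq3$ we add these spheres as extra components. For $m=2$ we join them to the core along arcs, and use the proof of Lemma~\ref{lem:low} to get a tube. The homology and framed bordism classes of the cores are unchanged. So we obtain a trace with matrix $\Lambda+N+\varepsilon N^T$.

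The matrix $\Lambda$ induces the nonsingular linking form on $T$. For odd $m$ it also induces the quadratic refinement $\Lambda(v,v)\bmod2$, because $W$ is framed. There is an $\varepsilon$-symmetric even integer matrix $Q$, of polynomial size $r'$ and with exponential entries, such that $Q^{-1}$ induces an isomorphic form on $\operatorname{coker}Q$. For even $m$ this is the normal form of alternating forms on finite groups. For odd $m$, Nikulin's theorem \cite[Cor.~1.10.2]{Ni} gives a positive definite even lattice of rank at most $r+8$ with the prescribed discriminant form. Its determinant is $|T|$, so a reduced basis has an exponential Gram matrix.

Let $\pi'\colon\Z^{r'}\to T$ be the resulting surjection. Append $r'$ trivial surgeries, so that our data become $(\pi,0)$ and $\Lambda\oplus0$. A product of two shears of $\Z^r\oplus\Z^{r'}$, with entries at most $|T|$, carries $(0,\pi')$ to $(\pi,0)$. Use it to transport the sum of a unimodular hyperbolic form and $Q^{-1}$. The resulting matrix $\Lambda'$ induces the same form on $T$ as $\Lambda\oplus0$. So their difference is $N+\varepsilon N^T$ with $N$ exponential. For the trace with matrix $\Lambda'$ the group \eqref{eq:coker} vanishes, and $V'$ is a sphere.
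\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:framed}]
Make $V$ connected, and then simply connected by Lemma~\ref{lem:low}. Proposition~\ref{prop:trace} and Lemma~\ref{lem:even} or~\ref{lem:odd} give a small framed cobordism to a small sphere $\Sigma$. All regaugings had degree at most $d/2$, and the cobordism has polynomial signature. So $\Sigma$ is framed null-bordant, with polynomial defect if $d\equiv3\pmod4$.

Its framing therefore lies in the kernel of $\pi_d(PL)\to\pi_d^s$. This kernel is finite unless $d\equiv3\pmod4$. In that case it is finitely generated, and the defect has finite kernel on it \cite{MM}. Hence the framing is a sum of polynomially many fixed generators. Each generator bounds a fixed triangulated framed manifold. Take the cone on $\Sigma$, remove one interior simplex of a subdivision for each generator, and glue these manifolds in.
\end{proof}

\section{Filling oriented manifolds}\label{sec:main}

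\subsection{A model of the classifying space}

Let $K=\prod_{k=1}^{d+1}K(\Z,4k)$ be the standard simplicial abelian group. Its $i$-simplices are tuples of normalized integer cocycles on $\Delta^i$, whose values we call \emph{labels}. The space $BSPL$ is simply connected and of finite type, with rational cohomology $\Q[L_1,L_2,\dots]$ \cite{MM}. Integral multiples of the $L_k$ define a map from it to $K$. Realize this map as a minimal Kan fibration $p\colon B\to K$. In dimensions at most $d+3$, the only ones we use, its fibre $\Phi$ has finite homotopy groups and finitely many simplices.

\begin{definition}
A finite subcomplex of $K$ is \emph{moderate} if it has polynomially many simplices and exponential labels. A subcomplex of $B$ is moderate if its image in $K$ is.
\end{definition}

We forget degeneracies and subdivide twice whenever a simplicial complex is needed. This changes sizes and masses by bounded factors. Let $\xi$ be the universal bundle. For $Y\subset B$, a \emph{$\xi$-manifold over $Y$} is a map $f\colon M\to Y$ with a stable isomorphism $TM\cong f^*\xi$. The bordism groups $\Omega_*(Y)$ are the homotopy groups of a Thom spectrum, and $\Omega_*(B)$ is oriented PL bordism \cite{Wi}. Regauging does not change the class of a $\xi$-manifold.

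\begin{lemma}\label{lem:iso}
Let $Y\subset B$ be moderate. There is a moderate $Y'\supset Y$ with the following properties.
\begin{enumerate}
\item A class in $\Omega_d(Y)$ that vanishes in $\Omega_d(B)$ vanishes in $\Omega_d(Y')$.
\item Let $s$ be a rational $j$-chain in $Y$, with $j\leq d+1$, whose boundary has polynomial mass. Then $s=u+\sum a_N[N]$, where $u$ has polynomial mass and $a_N\in\Q$. Here $N$ runs over polynomially many closed $j$-dimensional $\xi$-manifolds of bounded size, mapped simplicially to $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The simplicial set $K$ has polynomial-time homology \cite{KMS,CKMVW}. In particular, in our range of dimensions there is a chain homotopy from the identity to a map with image in a fixed finite subcomplex $K_0$. It is computable in time polynomial in the number of digits of the labels. So it takes the chains of a moderate subcomplex into a moderate subcomplex.

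(1) Iterating gives moderate pairs $(Y_l,K_l)$, with $K_l$ fixed and $Y_0\supset p(Y)$, such that each inclusion into the next is zero on relative homology with all coefficients. Consider the Atiyah--Hirzebruch spectral sequence of $\Omega_*(p^{-1}Y_l,p^{-1}K_l)$ over $(Y_l,K_l)$. Each inclusion lowers the filtration, so a composite of $d+1$ of them is zero in degree $d$. Our class therefore comes from the fixed complex $p^{-1}K_{d+1}$. The bordism group of that complex is finitely generated. So its kernel in $\Omega_d(B)$ already vanishes over a larger fixed complex.

(2) The case $j=0$ is trivial, so let $j\geq1$. We first work in $K$. Let $\psi$ be multiplication by an integer $b\geq2$ in this simplicial group, and put $P_i(z)=\prod_{k=1}^i(b^k-z)$. We claim that
\begin{equation}\label{eq:dilation}
P_i(\psi)=\partial H+H\partial\quad\text{in degrees }1,\dots,i,
\end{equation}
for an operator $H$ that is natural in simplicial abelian groups with one vertex.

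The universal $i$-simplex $\iota$ lies in $\Z[\Delta^i]/\Z[\text{vertices}]$. This group is a $K(\Z^i,1)$, and $\psi$ acts on its $i$-th homology as $b^i$. Suppose that $H$ is known for $i-1$, starting with $H=0$. Then $P_{i-1}(\psi)\iota-H\partial\iota$ is a cycle, so $b^i-\psi$ takes it to a boundary $\partial w$. Replace $H$ by $(b^i-\psi)H$ in lower degrees and put $H\iota=w$. This proves \eqref{eq:dilation}. By naturality, $H$ multiplies masses and labels by bounded factors.

Choose a fixed $b$ so large that the coefficients of $1-P_j(z)/P_j(0)$ have absolute sum at most $1/2$. Put $T=1-P_j(\psi)/P_j(0)$. The map $\psi$ is simplicial, so $T$ at least halves the mass. For a $j$-chain $s$,
\[
s=T^ms+\frac1{P_j(0)}\sum_{l<m}HT^l\partial s+\frac1{P_j(0)}\sum_{l<m}\partial HT^ls .
\]
After subtracting a cycle we may assume that $s$ is exponential. For a suitable polynomial $m$, the first two terms then have polynomial mass. All terms lie in a moderate subcomplex, since only polynomially many powers of $\psi$ occur. So $s$ is a chain of polynomial mass plus a cycle. By the first paragraph, this cycle is homologous in a moderate subcomplex to a cycle in $K_0$.

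To pass to $B$, note that the pullback of $p$ over an $i$-simplex is the fixed complex $\Delta^i\times\Phi$, which is rationally acyclic in our range. By acyclic carriers, $p_*$ is a rational chain equivalence. Its inverse and the homotopies are carried by preimages of simplices and multiply masses by bounded factors. Hence in $B$, too, $s$ is a chain of polynomial mass plus a combination of two kinds of cycles: boundaries of simplices of a moderate subcomplex, and cycles in a fixed finite subcomplex. The boundary of a simplex is a $\xi$-manifold. The fixed cycles are rationally spanned by finitely many $\xi$-manifolds over the $j$-skeleton, by the rational Hurewicz theorem.
\end{proof}

\subsection{The filling theorem}

\begin{theorem}\label{thm:main}
For all $d$ and $L$ there is a constant $C$ with the following property. Let $M$ be a closed oriented combinatorial $d$-manifold with $n\geq2$ facets that is an oriented PL boundary. Suppose that each simplex of codimension at most four lies in at most $L$ facets. Then $M$, with its given triangulation, is the boundary of an oriented combinatorial manifold with at most $n^C$ facets. This filling can be taken small.
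\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:framed} in dimensions at most $d$, which completes the joint induction. By Lemma~\ref{lem:L} and rounding, the composite $M\to B\to K$ is homotopic to a simplicial map with exponential labels. Lift it to $B$. By Lemma~\ref{lem:iso}(1), $M$ is then null-bordant over a moderate $Y$ of dimension at most $d+1$.

For $j=d,\dots,0$ we construct small $\xi$-manifolds $M_j$, joined to $M$ by small oriented cobordisms. Each $M_j$ will map simplicially to a moderate $Y$ of dimension at most $j$, and will vanish in $\Omega_d(Y)$.

\emph{The first step.} A null-bordism of $M$ defines a $(d+1)$-chain whose boundary is the image of $[M]$. Apply Lemma~\ref{lem:iso}(2) and subtract $\lfloor a_N\rfloor$ copies of each $N$ from the null-bordism. Its chain now has polynomial mass. This chain is its class in $\Omega_{d+1}(Y,Y^{(d)})$. So $M$, together with polynomially many boundaries of $(d+1)$-simplices, is null-bordant over $Y^{(d)}$. Call this union $M_d$.

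\emph{Signatures.} Suppose that $M_j$ is given. Let $W$ be a null-bordism over $Y$, of any size, mapped simplicially. Let $V_\sigma$ and $W_\sigma$ be the fibres of $M_j$ and $W$ over the centre of a $j$-simplex $\sigma$. They are framed, and $V_\sigma=\partial W_\sigma$.

If $d+1-j=4k$, consider the chain $s=\sum_\sigma(\sign W_\sigma)\sigma$. For a $(j-1)$-simplex $\tau$, the preimage in $W$ of its dual cone is a manifold. Its boundary consists of the adjacent $W_\sigma$ and the preimage $M_\tau$ of that cone in $M_j$. Novikov additivity gives $\partial s(\tau)=\pm\sign M_\tau$. So $\partial s$ has polynomial mass, and Lemma~\ref{lem:iso}(2) applies. We enlarge $Y$ to the $j$-skeleton of $Y'$.

For each integer $m$ there is a framed $4k$-manifold $\Pi_m$ of signature $16m$ whose boundary is a PL sphere. One can use $E_8$-plumbings for $k\geq2$ and punctured sums of K3 surfaces for $k=1$. Add to $W$ the manifolds $N\times\Pi_m$, mapped to $Y$ through $N$, with $|16m+a_N|\leq16$. All $\sign W_\sigma$ become polynomial. Meanwhile $M_j$ gains polynomially many components $N\times S^{4k-1}$. They and their oriented fillings $N\times D^{4k}$ have bounded triangulations, independently of $m$.

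\emph{Descent.} The manifold $M_j\times I$ is a support for the $V_\sigma$, because its relative $L$-classes are pulled back from the moderate complex $Y$. Proposition~\ref{prop:framed} gives small framed fillings $P_\sigma$. The regaugings it requires do not change $[M_j]=0$. Attach the handles $P_\sigma\times D$. The new end misses the centres of the $j$-simplices, so radial projection gives it a Lipschitz map to $Y^{(j-1)}$.

Its class in $\Omega_d(Y^{(j-1)})$ vanishes over $Y$. It therefore comes from
\[
\Omega_{d+1}(Y,Y^{(j-1)})=\bigoplus_\sigma\pi^s_{d+1-j}.
\]
This stable stem is finite. So we can make the class zero by adding to each $P_\sigma$ one of finitely many closed framed manifolds. Simplicial approximation now gives $M_{j-1}$. For $j=0$ the new end is empty, and the filling is complete.
\end{proof}

Fix a sufficiently large $L_0$ and then a sufficiently large $L_1$. Following \cite{MW}, let $F_3(n)\geq n$ be a nondecreasing function with this property: every triangulated $3$-sphere with at most $n$ facets and vertex degrees at most $L_0$ extends to a combinatorial $4$-ball with at most $F_3(n)$ facets and vertex degrees at most $L_1$.

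\begin{corollary}\label{cor:all}
Every null-cobordant closed oriented combinatorial $d$-manifold with $n\geq2$ facets bounds one with at most $F_3(Cn)^C$ facets, where $C$ depends only on $d$ and the fixed degree bounds.
\end{corollary}

\begin{proof}
Retriangulate the dual cells of $M$ in order of increasing dimension. For cells of dimension at most four, use balls of bounded geometry. The cost is linear up to dimension three, as in Lemma~\ref{lem:low}, and at most $F_3(Cn)$ for each $4$-cell. Triangulate the higher cells as cones on their boundaries.

Each dual cell lies in boundedly many others. So the vertices in the dual $4$-skeleton have bounded degree. Every facet of the new triangulation has five such vertices (all its vertices, if $d<4$), so every simplex of codimension at most four has one. Theorem~\ref{thm:main} therefore applies to the new triangulation. To join it to the barycentric subdivision of $M$, cone the products of the dual cells with $I$, again in order of increasing dimension.
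\end{proof}

\section{Conclusions}

Links of dimension at least four add only a polynomial cost to oriented null-cobordism, although in high dimensions they cannot even be recognized as spheres. The proof never puts them in standard form. It uses their homology, the signatures of fibres, and the Poincar\'e theorem for the sphere that is finally coned off.

Two questions remain. The first is whether $F_3$ is polynomial. By Corollary~\ref{cor:all}, this would give polynomial fillings for all triangulations in all dimensions. The second is the value of the exponent. Our constants are not explicit, and the argument says nothing about Gromov's linear bound.

\appendix
\section{Dimensions at most four}\label{app:low}

Here small closed manifolds have bounded geometry. We need a spin version of the filling theorem of \cite{MW} that keeps the boundary triangulation. A polynomial bound suffices, and it has a short proof.

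\begin{lemma}\label{lem:spin}
A small closed spin $d$-manifold $V$ with $d\leq4$ that is spin null-bordant has a spin filling of polynomial size and bounded geometry.
\end{lemma}

\begin{proof}
Give the vertices distinct polynomial integers $t_v$, and a proper colouring $\chi$ with boundedly many colours. Map $V$ linearly to a Euclidean space by
\[
v\mapsto\big(R\,e_{\chi(v)},\ \rho t_v,\dots,\rho t_v^{2d+1}\big).
\]
For a large polynomial $\rho$, disjoint simplices are far apart. For a much larger polynomial $R=2^k$, each simplex is uniformly bi-Lipschitz to a regular simplex of side $R$. Subdivide to unit scale and approximate simplicially. We get a map to a triangulated cube $Y_0$ of polynomial size, under which each vertex has boundedly many preimages.

The image $z$ of $[V]$ has bounded coefficients, and it bounds a chain $c$ with polynomial coefficients. Let $Y$ be the product of $Y_0$ with a binary tree of depth $h$, where $2^h$ is polynomial and exceeds these coefficients. Place $z$ at the root. Let it flow to the leaves, halving at each vertex, and fill it by $2^{-h}c$ at each leaf. This gives a bounded real filling. Since $Y$ is contractible and has bounded geometry, rounding gives a bounded integer filling $u$.

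Now descend the skeleta of $Y$ as in Theorem~\ref{thm:main}, with spin bordism in place of $\Omega_*$. The first step uses the chain $u$. At each later step the fibres have bounded size and are spin null-bordant, so they have fillings from a finite list. These can be taken in the required bordism classes, because $\Omega^{\mathrm{Spin}}_i$ is finite for $1\leq i\leq3$. Preimages of simplices thus stay bounded. Over the edges of $Y$ we take any bounded fillings.

We end with a null-bordant disjoint union of manifolds from a finite list. Each is boundedly cobordant to a union of copies of a fixed generator of the cyclic group $\Omega_d^{\mathrm{Spin}}$ and its negative. These copies cancel in pairs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:framed} for $d\leq4$]
Let $P$ be a connected filling given by Lemma~\ref{lem:spin}. Since $\pi_2(PL)=\pi_4(PL)=0$, the only obstruction to extending the framing lies in $H^4(P,V;\Z)$. This group is zero for $d\leq2$. For $d=4$ it equals $H_1(P)$, and we kill it by spin surgery on circles as in Lemma~\ref{lem:low}.

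For $d=3$, let $P_0$ be the given framed filling. The obstruction is a nonzero constant times $\sign P-\sign P_0$. This difference is polynomial, and it is divisible by $16$ by Rokhlin's theorem. A connected sum with polynomially many K3 surfaces, suitably oriented, removes it.
\end{proof}

\end{document}
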